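# Truthful Mechanisms from Approximation Schemes: AC Power Allocation and General Packing Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truthful approximation schemes for problems such as AC electric power allocation are usually built one problem at a time. Dughmi and Roughgarden showed that this is unnecessary for packing problems that have an FPTAS, but the complex-demand knapsack problem and many others have none unless P = NP. We give a black-box reduction that needs exponentially less accuracy. Consider any downward-closed allocation problem with $n$ users, each holding one private value, and fix $\delta>0$. From polynomially many calls to a $(1-1/\mathrm{polylog}\,n)$-approximation algorithm, we obtain a mechanism that is exactly truthful in expectation and achieves a $(1-\delta)$ fraction of the optimal welfare on every input. No prior, relaxation or description of the constraints is used. Hence every approximation scheme with running time $2^{\mathrm{poly}(\log n,\,1/\epsilon)}$ for such a problem yields a truthful quasi-polynomial-time approximation scheme.

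## 1 Introduction

An operator who rations a scarce resource must solve a packing problem whose objective is known only to the users. The allocation algorithm therefore has to be both efficient and immune to false reports.

Alternating current (AC) systems show how far apart these requirements can be. Demands are complex numbers, and the capacity bounds the magnitude of their sum [24]. Chau, Elbassioni and Khonji [8] gave a PTAS for this *complex-demand knapsack problem* (CKP) when all demands lie in one quadrant. Making it truthful took a separate geometric argument and a stronger assumption on the angles. They also pointed out that the classical PTAS for multidimensional knapsack is not evidently monotone. Each new model, such as one with several time slots [18], raises the issue again.

The underlying question is whether an approximation scheme can always be made truthful. Dughmi and Roughgarden [12] answered it for an FPTAS: their reduction calls the algorithm with error $1/\mathrm{poly}(n)$. At that accuracy a PTAS may take exponential time, so their result does not reach CKP or strongly NP-hard problems.

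In this paper, we show that error $1/\mathrm{polylog}(n)$ is enough whenever each user has a single private value.

> **Main result (Theorem 4.9).** For every downward-closed problem and every $\delta\in(0,\frac12)$, there is a truthful-in-expectation mechanism whose expected welfare is at least $(1-\delta)\,\mathrm{Opt}$ on every input. It accesses the problem only through $(n/\delta)^{O(1/\delta)}$ calls to a $(1-\epsilon)$-approximation algorithm, where $\epsilon=(\delta/\log n)^{O(1)}$.

To our knowledge, this is the first prior-free reduction that retains a $(1-\delta)$ guarantee for all such problems without an FPTAS.

The result has three limits. The mechanism is randomized, and demands are public. A PTAS with running time $n^{\mathrm{poly}(1/\epsilon)}$ becomes a truthful scheme with quasi-polynomial, rather than polynomial, running time. The reduction also says nothing about constant-factor algorithms.

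The difficulty is that an approximation algorithm can drop any one small user at almost no cost. In particular, it can drop whoever has just raised her report. We prevent this by hiding her among *decoys*, which are fictitious raises that together are too valuable to drop. This creates two further problems.

- Decoys must be placed on the likely winners, who may be a tiny fraction of the users. Locating the winners takes calls to the algorithm, and these calls may reveal the true raise. We therefore double the number of decoys in each round. An information-theoretic argument shows that each generation conceals the true raise while the next is drawn.
- Decoys may crowd out real value, so we cap what each can gain. A true raise has no cap, but the difference becomes visible only after the user has already received enough service.

## 2 Related Work

Prior-free reductions that preserve the approximation ratio are known under additional hypotheses. Briest, Krysta and Vöcking [6] turn pseudo-polynomial algorithms into monotone FPTASs. Lavi and Swamy [19] need an algorithm that certifies the integrality gap of a linear program. Huang, Wang and Zhou [17] treat problems that are symmetric under permutations of the users. Babaioff, Lavi and Pavlov [2] treat general single-value problems with a logarithmic loss.

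The closest result is that of Dughmi and Roughgarden [12]. It also covers multi-parameter linear objectives, which ours does not, but it requires an FPTAS.

If a prior is known and Bayesian incentive compatibility suffices, general reductions exist [16, 11]. For dominant strategies, they are impossible without downward closure [9, 21]. With downward closure, lower bounds are known for preserving a given algorithm's welfare on each input [22] or in expectation under a prior [14, 3]. These bounds concern algorithms that need not be near-optimal, so they do not conflict with our theorem. Suksompong [22] also gives positive results for two values that are far apart.

Several of our tools are borrowed. The solver is the Frank–Wolfe method [13], and entropy regularization appears in [11]. Adding up information over independent coordinates is the direct-sum argument of communication complexity [5]. Withholding service to repair incentives is a standard device; see, e.g., [7]. Our random choice of scale follows consensus estimates [15, 23].

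## 3 Problem Definitions and Notations

### 3.1 Packing Problems

A *packing problem* consists of a set $\mathcal N=[n]$ of users, $n\ge2$, and a public family $\mathcal F$ of feasible subsets that is closed under taking subsets. User $i$ has a private value $v_i\ge0$ for being served.

We identify sets with their incidence vectors and write
$$P\triangleq\mathrm{conv}(\mathcal F),\qquad \mathrm{Opt}(v)\triangleq\max_{x\in P}v\cdot x .$$
We assume that all singletons are feasible, since other users can be removed. Thus $\mathrm{Opt}(v)\ge\max_iv_i$.

### 3.2 Approximation Algorithms

An *$\epsilon$-oracle* is an algorithm $\mathcal A$ that maps each $w\in\mathbb R^n_+$ to a set $\mathcal A(w)\in\mathcal F$ with
$$w\cdot\mathcal A(w)\ge(1-\epsilon)\mathrm{Opt}(w).$$
Nothing else is assumed about it. Zero weights let us restrict it to any subset of users. A *QPTAS* is a $(1-\delta)$-approximation that runs in quasi-polynomial time for each fixed $\delta$.

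We describe our algorithms with real arithmetic. In an implementation, weights are rounded down to multiples of $\epsilon\max_jw_j/n$, which at most doubles the oracle's error. Coin probabilities are truncated to polynomially many bits, which changes expectations negligibly. Neither step affects truthfulness, which Section 4.3 enforces exactly for every random seed.

### 3.3 Truthful Mechanisms

A mechanism is *truthful in expectation* if reporting $v_i$ maximizes user $i$'s expected value minus payment, whatever the others report.

Let $x_i(v)$ be the probability that $i$ is served. The rule $x$ is *monotone* if each $x_i$ is nondecreasing in $v_i$. By [20, 1], a monotone rule is truthful in expectation with the expected payments
$$v_ix_i(v)-\int_0^{v_i}x_i(u,v_{-i})\,du. \tag{1}$$

### 3.4 Divergences

We write $\mathrm{TV}$, $\mathrm{KL}$ and $I$ for total variation distance, relative entropy and mutual information [10]. For $a,b>0$, let
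$$\mathrm{kl}(a,b)\triangleq a\ln(a/b)-a+b .$$
We use three facts.

**(F1)** The relative entropy between bits with success probabilities $1-e^{-a}$ and $1-e^{-b}$ is at most $\mathrm{kl}(a,b)$.

Indeed, $\mathrm{kl}(a,b)$ is the relative entropy between Poisson variables with means $a$ and $b$, and the bits are functions of these variables.

**(F2)** Let $\nu$ be a positive vector, let $a$ be a random positive vector, and let $\eta\le1$. If $\mathbb E\sum_j\mathrm{kl}(a_j,\nu_j)\le\eta^2\|\nu\|_1$, then $\mathbb E\|a-\nu\|_1\le3\eta\|\nu\|_1$.

This follows by Cauchy–Schwarz from $\mathrm{kl}(a,b)\ge(\sqrt a-\sqrt b)^2$ and $|a-b|\le(\sqrt a-\sqrt b)^2+2\sqrt b\,|\sqrt a-\sqrt b|$.

**(F3)** Let $Z=(Z_e)$ be independent bits with $p_e=\Pr[Z_e=1]>0$, and let $Y$ be a random variable with law $Q$. Let $Q_e$ be its law given $Z_e=1$, and $Q^Z$ its law given $Z$. Then, for every law $Q^*$,
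$$2\sum_ep_e\,\mathrm{TV}(Q_e,Q)^2\le\mathbb E\,\mathrm{KL}(Q^Z\|Q^*).$$

By Pinsker's inequality, the term for $e$ is at most $p_e\mathrm{KL}(Q_e\|Q)\le I(Z_e;Y)$. Independence gives $\sum_eI(Z_e;Y)\le I(Z;Y)$, and $I(Z;Y)$ is at most the right-hand side.

## 4 A Truthful Approximation Scheme for Packing Problems

We first treat values on a bounded grid, and remove this restriction in Section 4.3.

Assume that $\delta\le\frac14$ and that $1/\delta$ is a power of two. Let $R$ be the least power of two with $R\ge n/\delta$, and put $\zeta\triangleq1/R$ and $H\triangleq R^{1+1/\delta}$. The grid is
$$V\triangleq\{2^k(1+h\delta):\ 0\le k<\log_2H,\ 0\le h<1/\delta,\ k,h\in\mathbb Z\}\subseteq[1,H).$$
Let $\ell\triangleq c_0\delta^{-1}\log_2H$ for a large absolute constant $c_0$, and set
$$\eta\triangleq\ell^{-8},\qquad\rho\triangleq\ell^{-20},\qquad\epsilon\triangleq\rho\eta=\ell^{-28},$$
$$T\triangleq\lceil\log_2(4nH/\zeta)\rceil,\qquad m_t\triangleq4\ell^3nH\,2^{-t}.$$
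Let $M$ be the least power of two with $nH(1+\ln M)/(\zeta M)\le\epsilon/2$. For large enough $c_0$, the number $\ell$ is at least each of
$$|V|,\quad T+1,\quad1+\log_2M,\quad\ln(2H/\zeta),\quad\delta^{-1}\ln(1+1/\zeta),\quad22/\delta .$$

In Sections 4.1 and 4.2, $v$ assigns a value in $V$ to each member of a nonempty set of at most $n$ users, and $\mathcal A$ is an $\epsilon$-oracle.

### 4.1 A Solver for Capped Values

A *decoy* is a triple $e=(j,b,r)$, where $j$ is a user, $b\in V$, $r\in[T]$ and $m_r/b\ge\zeta$. Its *weight* is $m_r$ and its *cap* is $q=m_r/b$. Each user has at most $\ell^2$ possible decoys.

The decoy pretends that $j$ has value $b$ until her service probability reaches $q$. Formally, it has the marginal value curve
$$\beta_e(u)\triangleq b\cdot\min\{1,(2-u/q)^+\}.$$
For a set $E$ of decoys, let $w(E)$ be its total weight, and let
$$\mu_j(u)\triangleq\max\big(\{v_j\}\cup\{\beta_e(u):e\in E\text{ belongs to }j\}\big).$$

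To make the optimum stable, we use the discount
$$\psi(u)\triangleq1-\ell^{-1}\ln(1+u/\zeta),$$
which lies in $[1-\delta,1]$ for $u\in[0,1]$. The objective is
$$F_E(x)\triangleq\sum_j\int_0^{x_j}g_j(u)\,du,\qquad g_j\triangleq\mu_j\psi .$$
Each $g_j$ is positive and strictly decreasing, so $F_E$ has a unique maximizer over $P$. Since $\int\beta_e\le2m_r$, we have on $[0,1]^n$
$$F_E\ge F_\emptyset,\qquad|F_E-F_{E'}|\le2w(E\triangle E'). \tag{2}$$

Let $z$ be the maximizer of $F_\emptyset$, and define
$$\nu_j\triangleq v_j(z_j+\zeta),\qquad W\triangleq\sum_j\nu_j .$$
These quantities appear only in the analysis. They satisfy
$$(1-\delta)\mathrm{Opt}(v)\le F_\emptyset(z)\le v\cdot z\le W\le2\,\mathrm{Opt}(v). \tag{3}$$

---
**Algorithm 1** Solve$(v,E)$

1. $x^{(0)}\leftarrow\mathbf 0$
2. **for** $k=1,\dots,M$ **do**
   $\quad x^{(k)}\leftarrow(1-\frac1k)\,x^{(k-1)}+\frac1k\,\mathcal A\big(\nabla F_E(x^{(k-1)})\big)$
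3. **return** $x=x^{(M)}$ and the *masses* $a_j=\mu_j(x_j)(x_j+\zeta)$
---

We call $x^{(1)},x^{(2)},x^{(4)},\dots,x^{(M)}$ the *checkpoints* of the call. Note that the algorithm reads $\mu_j$ only at the $j$-th coordinates of its iterates.

**Lemma 4.1.** *The output of Solve$(v,E)$ satisfies $F_E(x)\ge(1-2\epsilon)\max_PF_E$.*

*Proof.* Let $X$ maximize $F=F_E$, and put $h_k=F((1-\epsilon)X)-F(x^{(k)})$. For $y=x^{(k-1)}$, the oracle's guarantee and concavity give
$$\nabla F(y)\cdot\big(\mathcal A(\nabla F(y))-y\big)\ge\nabla F(y)\cdot\big((1-\epsilon)X-y\big)\ge h_{k-1}.$$
Each $g_j$ is $(2H/\zeta)$-Lipschitz, because caps are at least $\zeta$. Hence
$$h_k\le\Big(1-\frac1k\Big)h_{k-1}+\frac{nH}{\zeta k^2}.$$
Multiplying by $k$ and summing gives $h_M\le nH(1+\ln M)/(\zeta M)\le\epsilon/2$. Finally, $F((1-\epsilon)X)\ge(1-\epsilon)F(X)$ and $F(X)\ge\frac12$. ∎

**Lemma 4.2.** *Let $X$ maximize $F_E$, and let $x\in P$. Then*
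$$F_E(X)-F_E(x)\ge\sum_j\int_{x_j}^{X_j}\big(g_j(u)-g_j(X_j)\big)\,du, \tag{4}$$
*and every term of the sum is nonnegative. In particular,*
$$\sum_j\mathrm{kl}\big(v_j(x_j+\zeta),\nu_j\big)\le\ell\,\big(F_\emptyset(z)-F_\emptyset(x)\big). \tag{5}$$

*Proof.* The two sides of (4) differ by $\nabla F_E(X)\cdot(X-x)$, which is nonnegative by optimality. The terms are nonnegative because $g_j$ is decreasing. For $E=\emptyset$, the term for $j$ equals
$$\frac{v_j}{\ell}\int_{x_j}^{z_j}\ln\frac{z_j+\zeta}{u+\zeta}\,du=\frac1\ell\,\mathrm{kl}\big(v_j(x_j+\zeta),\nu_j\big).\qquad∎$$

**Lemma 4.3.** *The masses returned by Solve$(v,E)$ satisfy*
$$\sum_j\mathrm{kl}(a_j,\nu_j)\le2\ell\epsilon W+5\ell\,w(E).$$

*Proof.* By (2), (3) and Lemma 4.1, $F_\emptyset(z)-F_\emptyset(x)\le2\epsilon W+2w(E)$. Put $a'_j=v_j(x_j+\zeta)$. Then (5) gives
$$\sum_j\mathrm{kl}(a'_j,\nu_j)\le2\ell\epsilon W+2\ell\,w(E).$$

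Suppose that $a_j\neq a_j'$. Then $\mu_j(x_j)$ is attained by a decoy $(j,b,r)\in E$ whose cap satisfies $x_j\le2q$. Therefore
$$a'_j<a_j\le b(2q+\zeta)\le3m_r .$$
Since $a_j\le2H$ and $\nu_j\ge\zeta$,
$$\mathrm{kl}(a_j,\nu_j)-\mathrm{kl}(a'_j,\nu_j)=\int_{a'_j}^{a_j}\ln\frac u{\nu_j}\,du\le3m_r\ln\frac{2H}\zeta\le3\ell m_r .$$
These corrections sum to at most $3\ell\,w(E)$. ∎

### 4.2 An Almost Monotone Algorithm

Algorithm Hide draws decoys in proportion to the masses from the previous round. A decoy $(j,b,r)$ drawn in round $r$ is kept until the end. If it is drawn in an earlier round, it is discarded after that round.

---
**Algorithm 2** Hide$(v)$

1. $K_0\leftarrow\emptyset$; $\ (x^0,a^0)\leftarrow$ Solve$(v,\emptyset)$
2. **for** $t=1,\dots,T$ **do**
   - form $\Pi_t$ by including each decoy $(j,b,r)$ with $r\ge t$ independently, with probability $1-\exp(-\rho\,a_j^{t-1}/m_t)$
   - $(x^t,a^t)\leftarrow$ Solve$(v,K_{t-1}\cup\Pi_t)$
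   - $K_t\leftarrow K_{t-1}\cup\{(j,b,r)\in\Pi_t:r=t\}$
3. $\bar x\leftarrow$ the average of all checkpoints of all $T+1$ calls
4. **return** $y(v)=(1-\delta)x^T+\delta\bar x$
---

The output is an explicit convex combination of feasible sets. There are at most $\ell^2$ checkpoints, and the last call is made on the set $K_T$.

The next theorem says that the welfare survives even if every user is credited only with her service after her own worst unilateral raise.

**Theorem 4.4.** *For every $v$ and every choice of $b_i\in V$ with $b_i\ge v_i$,*
$$\sum_iv_i\,\mathbb E\big[y_i(b_i,v_{-i})\big]\ge(1-4\delta)\,\mathrm{Opt}(v).$$

*Proof.* We match each raise with a decoy. Since $m_1\ge2\ell^3H$ and $m_T\le\ell^3\zeta$, there is an $r_i\in[T]$ with
$$\ell^3b_i(z_i+\zeta)\le m_{r_i}<2\ell^3b_i(z_i+\zeta). \tag{6}$$
Let $e_i\triangleq(i,b_i,r_i)$. Its cap satisfies $q_i\ge\ell^3(z_i+\zeta)$, and $\nu_i\le m_{r_i}$.

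Call the execution of Hide$(v)$ the *base run*. For $0\le t\le r_i$, let $\mathcal H(i,t)$ be the execution of Hide$(v)$ in which $e_i$ is added to the input of Solve in rounds $t,\dots,T$. In any run, define the *shortfall* of user $i$ as
$$\omega_i\triangleq\frac{(z_i-x_i^T)^+}{z_i+\zeta}\in[0,1].$$

Lemma 4.6 below replaces the true raise by the decoy $e_i$, present from round $0$. Lemma 4.7 postpones its arrival to round $r_i$. Lemma 4.8 shows that a decoy arriving in that round is served.

The last two lemmas give
$$\sum_i\nu_i\,\mathbb E_{\mathcal H(i,0)}[\omega_i]\le\Big(2\ell^2\eta+\frac{18}\ell\Big)W\le\delta W .$$
By Lemma 4.6 and (3), the sum in the theorem is at least
$$(1-\delta)(v\cdot z-\delta W)\ge(1-\delta)(1-3\delta)\,\mathrm{Opt}(v).\qquad∎$$

We first check that the decoys barely disturb the base run. Write $D_t\triangleq\sum_j\mathrm{kl}(a_j^t,\nu_j)$.

**Lemma 4.5.** *In the base run, the decoy set passed to Solve in any round $t$ has expected weight at most $4\ell^2\rho W$. Moreover,*
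$$\mathbb E D_t\le\eta^2W,\qquad\mathbb E\|a^t-\nu\|_1\le3\eta W .$$

*Proof.* We use induction on $t$. For $1\le s\le t$, the induction hypothesis gives $\mathbb E\|a^{s-1}\|_1\le2W$. Since $\sum_{r\ge s}m_r\le2m_s$,
$$\mathbb E\,w(\Pi_s)\le2|V|\rho\,\mathbb E\|a^{s-1}\|_1\le4\ell\rho W .$$
Summing over $s$ proves the first claim. Lemma 4.3 then gives $\mathbb ED_t\le22\ell^3\rho W\le\eta^2W$, and (F2) gives the last claim. ∎

**Lemma 4.6.** *For every user $i$,*
$$v_i\,\mathbb E[y_i(b_i,v_{-i})]\ge(1-\delta)\big(v_iz_i-\nu_i\,\mathbb E_{\mathcal H(i,0)}[\omega_i]\big).$$

*Proof.* Run Hide$(b_i,v_{-i})$ and $\mathcal H(i,0)$ with the same coins. Given the same sampled decoys, their curves $\mu_i$ agree on $[0,q_i]$, and all other curves agree everywhere. So the runs are identical until some iterate has $x_i^{(k)}>q_i$.

If this never happens, then $y_i(b_i,v_{-i})\ge(1-\delta)x_i^T$, where $x^T$ is common to both runs.

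If it happens at iterate $k$, let $k'$ be the least power of two with $k'\ge k$. Iterates are running averages of nonnegative vectors. In Hide$(b_i,v_{-i})$, the checkpoint $k'$ of that call therefore satisfies
$$x_i^{(k')}\ge\frac k{k'}\,x_i^{(k)}\ge\frac{q_i}2 .$$
Hence $y_i(b_i,v_{-i})\ge\delta q_i/(2\ell^2)\ge z_i$.

In both cases, $y_i(b_i,v_{-i})\ge(1-\delta)\min\{z_i,x_i^T\}$, with $x^T$ taken from $\mathcal H(i,0)$. Multiply by $v_i$ and take expectations. ∎

**Lemma 4.7.**
$$\sum_i\nu_i\,\big|\mathbb E_{\mathcal H(i,0)}[\omega_i]-\mathbb E_{\mathcal H(i,r_i)}[\omega_i]\big|\le2\ell^2\eta W .$$

*Proof.* For $t<r_i$, let $\tau_{i,t}$ be the total variation distance between the laws of $x^T$ in $\mathcal H(i,t)$ and $\mathcal H(i,t+1)$. It suffices to show, for each $t<T$, that
$$\sum_{i:\,r_i>t}\nu_i\tau_{i,t}\le2\ell\eta W. \tag{7}$$

Both runs coincide with the base run before the call to Solve in round $t$. Once $\Pi_{t+1}$ is drawn, both compute $x^T$ from $(K_t,\Pi_{t+1})$ by the same random procedure. So we need only compare the laws of this pair.

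For $t=0$, we have $K_0=\emptyset$. In either run, $\Pi_1$ is nonempty with probability at most $\ell^2\rho\cdot2nH/m_1\le\rho$. Thus $\tau_{i,0}\le\rho$, and (7) holds.

Let $t\ge1$. Condition on the history $\mathcal G$ consisting of all rounds before $t$ and the set $K_t$. The remaining randomness in $\Pi_t$ is a vector $Z$ of independent bits, one for each decoy with $r>t$. The bit of $e_i$ has success probability
$$p_i=1-\exp(-\rho a_i^{t-1}/m_t)\ge\frac{\rho}{2m_t}\min\{a_i^{t-1},\nu_i\}, \tag{8}$$
where we use $\rho\nu_i\le m_t$.

Let $Q$ be the conditional law of $\Pi_{t+1}$ in the base run, and let $Q_i$ be this law given also that the bit of $e_i$ is $1$. In $\mathcal H(i,t+1)$, the set $\Pi_{t+1}$ has law $Q$. In $\mathcal H(i,t)$ it has law $Q_i$, because adding $e_i$ has the same effect as setting its bit to $1$. Therefore
$$\tau_{i,t}\le\mathbb E\,\theta_i,\qquad\theta_i\triangleq\mathrm{TV}(Q_i,Q).$$

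Let $Q^*$ be the law that $\Pi_{t+1}$ would have if $a^t$ were replaced by $\nu$. Each user has at most $\ell^2$ decoys, so (F1) and (F3) give
$$2\sum_{i:\,r_i>t}p_i\theta_i^2\le\ell^2\,\frac{\rho}{m_{t+1}}\,\mathbb E[D_t\mid\mathcal G].$$
Now use (8), the identity $m_t=2m_{t+1}$ and Lemma 4.5. The factor $\rho/m_t$ cancels, and we obtain
$$\mathbb E\sum_{i:\,r_i>t}\min\{a_i^{t-1},\nu_i\}\,\theta_i^2\le2\ell^2\eta^2W .$$
By Cauchy–Schwarz and Lemma 4.5,
$$\sum_{i:\,r_i>t}\nu_i\,\mathbb E\theta_i\le\mathbb E\|a^{t-1}-\nu\|_1+\sqrt{W\cdot2\ell^2\eta^2W}\le2\ell\eta W .$$
This proves (7). ∎

**Lemma 4.8.**
$$\sum_i\nu_i\,\mathbb E_{\mathcal H(i,r_i)}[\omega_i]\le18W/\ell .$$

*Proof.* The kept decoys are chosen adaptively. We compare them with an independent sample, and show that the decoys $e_i$ in that sample are served.

*An independent sample.* For each decoy $e=(j,b,r)$, let $U_e$ be the uniform variable in $[0,1]$ that decides its inclusion in round $r$. Thus $e\in K_T$ if and only if $U_e<1-\exp(-\rho a_j^{r-1}/m_r)$. Define
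$$K^*\triangleq\{e:U_e<p_e^*\},\qquad p_e^*\triangleq1-\exp(-\rho\nu_j/m_r),$$
and let $\Delta\triangleq w(K_T\triangle K^*)$ in the base run. Since $U_e$ is independent of $a^{r-1}$, Lemma 4.5 gives
$$\mathbb E\Delta\le|V|\rho\sum_{r=1}^T\mathbb E\|a^{r-1}-\nu\|_1\le3\ell^2\rho\eta W,\qquad\mathbb E\,w(K^*)\le\ell^2\rho W. \tag{9}$$

Let $X$ maximize $F_{K^*}$, and let $G\triangleq F_{K^*}(X)-F_{K^*}(x^T)$. By (2), (3) and Lemma 4.1,
$$G\le4\Delta+2\epsilon\big(W+2w(K_T)\big).$$
Using (9), Lemma 4.5 and $\epsilon=\rho\eta$, we get
$$\mathbb EG\le13\ell^2\rho\eta W. \tag{10}$$

Let $\chi_i$ indicate the event $e_i\in K^*$. Since $\rho\nu_i\le m_{r_i}$,
$$\tfrac12\rho\nu_i\le m_{r_i}\,\mathbb E\chi_i\le\rho\nu_i. \tag{11}$$
Put $s_i\triangleq\min\{X_i,z_i\}$. In the base run, $\omega_i\le\omega_i'+\omega_i''$, where
$$\omega_i'\triangleq\frac{z_i-s_i}{z_i+\zeta},\qquad\omega_i''\triangleq\frac{(s_i-x_i^T)^+}{z_i+\zeta}.$$

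*The exact optimum serves the decoys.* By (2), $F_\emptyset(z)-F_\emptyset(X)\le2w(K^*)$. So (5), (9) and (F2) give
$$\sum_i\nu_i\,\mathbb E\omega_i'\le\mathbb E\sum_iv_i|X_i-z_i|\le3\eta W .$$

Adding $e_i$ to a set of decoys adds a nondecreasing function of $x_i$ to the objective. This cannot decrease the $i$-th coordinate of the maximizer: otherwise the old maximizer would also maximize the new objective, contradicting uniqueness. The elements of $K^*$ are independent, so $\mathbb E[\chi_i\omega_i']\le\mathbb E\chi_i\cdot\mathbb E\omega_i'$. With (11), this yields
$$\mathbb E\sum_im_{r_i}\chi_i\omega_i'\le3\rho\eta W. \tag{12}$$

*The computed solution serves them too.* Suppose that $\chi_i=1$ and $x_i^T<s_i$. Since $s_i\le z_i\le q_i$, the curve $\mu_i$ of $K^*$ is at least $b_i$ on $[0,s_i]$. For $u\in[0,s_i]$, it follows that
$$g_i(u)-g_i(X_i)\ge g_i(u)-g_i(s_i)\ge b_i\big(\psi(u)-\psi(s_i)\big)\ge\frac{b_i(s_i-u)}{\ell\,(z_i+\zeta)} .$$
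By (6), the term for $i$ in (4) is therefore at least
$$\frac{b_i(z_i+\zeta)(\omega_i'')^2}{2\ell}\ge\frac{m_{r_i}(\omega_i'')^2}{4\ell^4}.$$
Hence $\sum_im_{r_i}\chi_i(\omega_i'')^2\le4\ell^4G$. Cauchy–Schwarz, (10) and (11) give
$$\mathbb E\sum_im_{r_i}\chi_i\omega_i''\le\sqrt{\rho W\cdot52\ell^6\rho\eta W}\le8\rho W/\ell. \tag{13}$$

*Returning to $\mathcal H(i,r_i)$.* Execute this run with the coins of the base run, and let $\tilde\omega_i$ be the shortfall of $i$ in it. Then $\tilde\omega_i$ does not depend on $U_{e_i}$. It equals the base-run shortfall $\omega_i$ whenever $e_i\in K_T$ in the base run. Thus
$$\mathbb E\chi_i\cdot\mathbb E\tilde\omega_i=\mathbb E[\chi_i\tilde\omega_i]\le\mathbb E[\chi_i\omega_i]+\Pr[e_i\in K^*\setminus K_T].$$
Multiply by $m_{r_i}$ and sum over $i$. By (9) and (11)–(13),
$$\frac\rho2\sum_i\nu_i\,\mathbb E\tilde\omega_i\le\rho W\Big(3\eta+\frac8\ell+3\ell^2\eta\Big)\le\frac{9\rho W}\ell .\qquad∎$$

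### 4.3 Making the Algorithm Truthful

It remains to enforce exact monotonicity and to allow arbitrary values.

**Theorem 4.9.** *There is an absolute constant $c$ such that, for every $\delta\in(0,\frac12)$ and every packing problem, there is a mechanism with the following properties.*

1. *It is truthful in expectation and individually rational, and it always returns a feasible set.*
2. *For every $v\in\mathbb R_+^n$, its expected welfare is at least $(1-\delta)\mathrm{Opt}(v)$.*
3. *It accesses $\mathcal F$ only through $(n/\delta)^{O(1/\delta)}$ calls to an $\epsilon$-oracle with $\epsilon=(\delta/\log_2n)^c$. Its remaining running time is $(n/\delta)^{O(1/\delta)}$ times a polynomial in the length of the reports.*

*Proof.* We prove the ratio $1-9\delta$ for the parameters fixed above. Since $\ell=O(\delta^{-2}\log(n/\delta))$, the theorem follows by rescaling $\delta$.

*Values on the grid.* Draw
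$$S=\lceil(n/\delta)^2\ln(n|V|/\delta)\rceil$$
independent seeds for Hide, without looking at the reports. Let $\hat y(v)$ be the average output over these seeds, and define
$$\hat x_i(v)\triangleq\min_{b\in V,\ b\ge v_i}\hat y_i(b,v_{-i}).$$
For every choice of seeds, $\hat x$ is monotone and $\hat x(v)\le\hat y(v)$.

To implement $\hat x(v)$, draw a feasible set from the convex combination $\hat y(v)$. Then retain each of its members $i$ with probability $\hat x_i(v)/\hat y_i(v)$. The result is feasible by downward closure.

Fix $v$. By Hoeffding's inequality, with probability at least $1-\delta$, all of the at most $n|V|$ estimates used satisfy
$$\hat y_i(b,v_{-i})\ge\mathbb E[y_i(b,v_{-i})]-\delta/n .$$
Apply Theorem 4.4 with $b_i$ minimizing $\mathbb E[y_i(b,v_{-i})]$ over $b\ge v_i$. On this event, $v\cdot\hat x(v)\ge(1-5\delta)\mathrm{Opt}(v)$. The expected welfare is therefore at least $(1-6\delta)\mathrm{Opt}(v)$.

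*Arbitrary values.* Draw $\sigma$ uniformly from $\{0,\dots,1/\delta-1\}$, and call the numbers $R^{\sigma+k/\delta}$, $k\in\mathbb Z$, *marks*. If all reports are zero, serve nobody. Otherwise, let $B'<B$ be the consecutive marks with $B'\le\max_iv_i<B$, and proceed as follows.

- (a) If exactly one user reports at least $B'$, serve her alone.
- (b) Otherwise, multiply all reports by $H/B$ and remove the users whose scaled report is below $1$. Round the other reports down to $V$ and apply $\hat x$.

To check monotonicity, fix $\sigma$, the seeds and $v_{-i}$. If $v_{-i}=\mathbf 0$, then $i$ is served at every positive report. Otherwise, let $B'<B$ be the consecutive marks with $B'\le\max_{j\ne i}v_j<B$.

For $v_i\ge B$, user $i$ is served with certainty. For $v_i<B$, the mechanism uses the marks $B'$ and $B$. There is then an initial interval of reports on which $i$ receives nothing, because she is removed or another user is served by (a). On the remaining reports below $B$, the rule $\hat x$ is applied with the same users and the same scale. So her service probability is nondecreasing.

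This probability is a step function of $v_i$ whose breakpoints lie in $(B/H)V\cup\{B',B\}$. Hence the payment (1) can be computed exactly. If $i$ is served, we charge her the amount (1) divided by her service probability, which is at most her report. Otherwise she pays nothing. The mechanism is thus truthful in expectation for each $\sigma$ and each choice of seeds, and it is individually rational.

*Welfare.* In case (b), the largest scaled report is at least $R\ge n/\delta$. Removing users therefore loses at most a $\delta$ fraction of the optimum. Rounding loses at most another $\delta$ fraction. The ratio in this case is at least $1-8\delta$.

For case (a), let $v_{(1)}\ge v_{(2)}$ be the two largest reports. If $v_{(2)}\le v_{(1)}/R$, then $v_{(1)}\ge(1-\delta)\mathrm{Opt}(v)$. Otherwise, case (a) requires a mark in $(v_{(1)}/R,\,v_{(1)}]$. This interval contains exactly one integer power of $R$, which is a mark with probability $\delta$. The overall ratio is at least $1-9\delta$.

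*Running time.* The mechanism evaluates $\hat y$ at $\mathrm{poly}(n,|V|)$ profiles. Each evaluation makes $S(T+1)M=(n/\delta)^{O(1/\delta)}$ oracle calls. ∎

## 5 A Truthful QPTAS for Complex-demand Scheduling and Other Problems

Substituting $\epsilon=(\delta/\log_2n)^c$ into the running time of a scheme gives the following.

**Corollary 5.1.** *Suppose that a packing problem has a $(1-\epsilon)$-approximation algorithm with running time $2^{\mathrm{poly}(\log|I|,\,1/\epsilon)}$ on instances $I$. Then it has a truthful-in-expectation QPTAS. In particular, this holds if it has a PTAS with running time $|I|^{\mathrm{poly}(1/\epsilon)}$.*

In *complex-demand scheduling*, there are $\kappa$ time slots with capacities $C_s$. User $i$ has a public demand $d_i(s)\in\mathbb C$ in each slot $s$. A set $A$ is feasible if
$$\Big|\sum_{i\in A}d_i(s)\Big|\le C_s\qquad\text{for all }s\in[\kappa].$$
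The case $\kappa=1$ is CKP.

**Corollary 5.2.** *If all demands lie in the closed first quadrant and $\kappa\le\mathrm{polylog}\,n$, then complex-demand scheduling has a truthful-in-expectation QPTAS that respects every capacity exactly.*

*Proof.* Real and imaginary parts are nonnegative, so feasibility is closed under taking subsets. The $(1-\epsilon)$-approximation algorithm of [18, Theorem 1] enumerates the sets of at most $8\kappa/\epsilon$ demands. For each set it solves one convex program and one linear program. Its running time is therefore $n^{O(\kappa/\epsilon)}\,\mathrm{poly}(|I|)$, and Corollary 5.1 applies. ∎

The proof uses no geometry beyond downward closure. In the same way, the scheme of Bansal, Chakrabarti, Epstein and Schieber [4] gives a truthful QPTAS for unsplittable flow on a path with public, quasi-polynomially bounded demands and capacities. This is the real-valued scheduling problem with constant demands over time intervals and an arbitrary number of slots.

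## 6 Conclusion

We have shown that, for every single-parameter packing problem, an algorithm with inverse-polylogarithmic error can be made truthful in expectation with an arbitrarily small multiplicative loss. The reduction is prior-free and treats the algorithm as a black box.

Three questions are left open by this work. Does a constant error $\epsilon=\epsilon(\delta)$ suffice, so that every PTAS yields a truthful PTAS? Can an arbitrary approximation ratio be preserved up to a factor $1-\delta$? Can the method handle the private, multi-minded demands of [8]?
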